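# The Kazhdan–Lusztig basis of a spherical Hecke algebra via the trace

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider an extended affine Hecke algebra $\mathcal H$ with finite Weyl group $W_f$ and translation lattice $X^\vee$. Write $\Phi$ for Bernstein's homomorphism from the group ring of $X^\vee$ to $\mathcal H$, and $\theta$ for the symmetrizer of the finite Hecke algebra. The map $\Psi(\xi)=\Phi(\xi)\theta$ carries $W_f$-invariants into the spherical Hecke algebra.

For equal parameters, Lusztig [Lu1] proved that $\Psi$ sends each Weyl character $s_\lambda$ to an element of the Kazhdan–Lusztig basis [KL]. Knop [Kn, Theorem 6.2] extended this to unequal parameters. This note gives a simpler proof of Knop's theorem under the same hypotheses.

Self-duality of $\Psi(s_\lambda)$ is easy, and the problem is to control its coefficients. Lusztig does this with a $q$-analog of Weyl's formula. The accounts in [Ka], [NR] and [HKP] use the Satake isomorphism and Macdonald's formula for the preimages of the standard basis. Knop studies these preimages by means of a nonsymmetric basis, the Bruhat order on $X^\vee$ and Demazure characters, and then inverts a triangular matrix.

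We need none of these tools, because we read off the coefficients directly with the canonical trace of $\mathcal H$. They are values of the single linear form $\xi\mapsto\operatorname{tr}\Psi(\xi)$. This form is known on dominant monomials, and Bernstein's relation determines the rest. Thus the only inputs are the length formula, Bernstein's relation, and Weyl's formula as the definition of $s_\lambda$. The computation is exact, so it also yields the Kato–Lusztig formula for arbitrary parameters.

The formula for the linear form (Proposition 4.1) has well-known relatives. On invariants it is a version of Macdonald's Plancherel formula [Mac1], and Opdam [Op] computed $\operatorname{tr}\Phi(\xi)$ using intertwining operators. The Hecke invariance of constant terms is familiar from the theory of Macdonald polynomials [Ch], [Mac2], and our induction is the usual straightening for Hall–Littlewood polynomials, see [NR]. The self-duality argument is that of [Kn]. What we add is that Proposition 4.1 can be proved first, in a few lines, and that the theorem follows from it at once.

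## 2. The Weyl group

This section and the next recall standard material, mostly in the notation of [Kn]. General references are [Lu2] and [Mac2].

Fix a reduced root datum $(\Delta_f\subset X,\ \Delta_f^\vee\subset X^\vee)$ with simple roots $\Sigma_f$ and dominant cone $X^\vee_+$. Let $\rho$ be half the sum of the positive roots. The Weyl group $W_f$ has generators $S_f=\{s_\alpha\mid\alpha\in\Sigma_f\}$ and longest element $w_0$. For $\tau\in X^\vee$ put $\tau^*:=-w_0\tau$.

The group $W=W_f\ltimes X^\vee$ consists of the products $ut_\tau$, where $u\in W_f$ and $t_\tau$ is translation by $\tau$. Its simple reflections are those in $S_f$ and, for each component of $\Delta_f$ with highest root $\vartheta$, the reflection $s_0$ in the hyperplane $\vartheta=1$. Its length function is

$$\ell(ut_\tau)=\sum_{\beta>0}\big|\beta(\tau)+\chi(u\beta)\big|,\tag{2.1}$$

where $\chi$ is $1$ on negative roots and $0$ on positive ones. In particular,

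$$\ell(ut_\lambda)=\ell(u)+2\rho(\lambda)\qquad\text{for }\lambda\in X^\vee_+.\tag{2.2}$$

For $\lambda\in X_+^\vee$ put $n_\lambda:=w_0t_\lambda$. Then

$$n_\lambda^{-1}=t_{-\lambda}\,w_0=w_0\,t_{\lambda^*},\tag{2.3}$$

and lengths add in both products.

**2.1. Lemma.** *If $w\in W$ is none of the $n_\lambda$, then $\ell(sw)>\ell(w)$ or $\ell(ws)>\ell(w)$ for some $s\in S_f$.*

*Proof:* Write $w=ut_\tau$. If $\tau$ is dominant, then $u\ne w_0$ and (2.2) applies. Otherwise choose $\alpha\in\Sigma_f$ with $\alpha(\tau)<0$. Then $m:=\alpha(\tau)+\chi(u\alpha)\le0$, and (2.1) gives $\ell(ws_\alpha)-\ell(w)=|m-1|-|m|=1$. □

## 3. The Hecke algebra

Fix a commutative ring $\mathcal L$ and a unit $v^s\in\mathcal L$ for each simple reflection $s$, depending only on the conjugacy class of $s$ in $W$. Write $v^w$ for the product of these units along a reduced expression of $w$, and $v^{-w}$ for its inverse. The algebra $\mathcal H$ has an $\mathcal L$-basis $H_w$, $w\in W$, with $H_wH_{w'}=H_{ww'}$ when lengths add, and $(H_s-v^{-s})(H_s+v^s)=0$. We denote the coefficient of $H_w$ in $h$ by $[h]_w$ and put $\operatorname{tr}h:=[h]_1$.

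If $\ell(sw)>\ell(w)$, left multiplication by $H_s$ acts on the span of $H_w$ and $H_{sw}$ by the matrix $\left(\begin{smallmatrix}0&1\\1&v^{-s}-v^s\end{smallmatrix}\right)$. This has two consequences. First,

$$H_sh=v^{-s}h\iff[h]_w=v^s[h]_{sw}\ \text{ whenever }\ell(sw)>\ell(w),\tag{3.1}$$

and likewise on the right. Second, the matrix is symmetric, and elements of length zero permute the basis. So left multiplications by $H_w$ and $H_{w^{-1}}$ are transposes of each other, whence

$$[h]_w=\operatorname{tr}(H_{w^{-1}}h).\tag{3.2}$$

In particular $\operatorname{tr}(H_xH_y)=\delta_{xy,1}$, and therefore $\operatorname{tr}(hh')=\operatorname{tr}(h'h)$.

By (3.1), the element $\theta:=\sum_{u\in W_f}v^{uw_0}H_u$ satisfies

$$H_u\theta=\theta H_u=v^{-u}\theta\qquad\text{for }u\in W_f.\tag{3.3}$$

By (2.2), there is a unique algebra homomorphism $\Phi:\mathcal L[X^\vee]\to\mathcal H$ with $\Phi(e^\lambda)=H_{t_\lambda}$ for all dominant $\lambda$. We put $\Psi(\xi):=\Phi(\xi)\theta$. From (2.3) we get

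$$H_{n_\lambda^{-1}}=H_{t_{-\lambda}}H_{w_0}=H_{w_0}\Phi(e^{\lambda^*}).\tag{3.4}$$

**Definition:** Let $\alpha\in\Sigma_f$ and $s=s_\alpha$. Following [Kn], we call $\alpha$ *special* if it is the long simple root of a component of type $\mathsf C_n$, $n\geq1$, whose affine reflection $s_0$ has $v^{s_0}\ne v^s$. We set $v_0^s:=v^{s_0}$ if $\alpha$ is special and $v_0^s:=v^s$ otherwise.

A special root takes only even values on $X^\vee$. Otherwise the highest root $\vartheta$, which is conjugate to it, would take the value $1$ at some $\tau$, and $s_0=t_\tau s_\vartheta t_{-\tau}$ would be conjugate to $s$.

Bernstein's relation [Lu2, Proposition 3.6] is the following identity. Its coefficients are Laurent polynomials in the parameters, so it holds over any $\mathcal L$.

**3.1. Theorem.** *For $\alpha\in\Sigma_f$, $s=s_\alpha$ and $\xi\in\mathcal L[X^\vee]$,*

$$H_s\Phi(\xi)-\Phi(s\xi)H_s=\Phi\Big(\big(v^{-s}-v^s+(v_0^{-s}-v_0^s)e^{-\alpha^\vee}\big)\frac{\xi-s\xi}{1-e^{-2\alpha^\vee}}\Big).$$

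To write it more compactly, put

$$\begin{aligned}
\tilde\alpha^\vee&:=\alpha^\vee,& b_\alpha&:=1-(v^s)^2e^{\alpha^\vee}&&\text{if $\alpha$ is not special,}\\
\tilde\alpha^\vee&:=2\alpha^\vee,& b_\alpha&:=(1-v^sv_0^se^{\alpha^\vee})(1+v^sv_0^{-s}e^{\alpha^\vee})&&\text{if $\alpha$ is special.}
\end{aligned}\tag{3.5}$$

Extend these definitions $W_f$-equivariantly to all roots, and let $c_\alpha:=b_\alpha/(1-e^{\tilde\alpha^\vee})$. Multiplying the relation by $-v^s$ and adding $\Phi(\xi-s\xi)$ turns it into

$$(1-v^sH_s)\Phi(\xi)-\Phi(s\xi)(1-v^sH_s)=\Phi\big(c_\alpha(\xi-s\xi)\big).\tag{3.6}$$

Finally, suppose that $\mathcal L$ carries an involution $x\mapsto\bar x$ inverting every $v^s$. It extends to a ring automorphism $d$ of $\mathcal H$ with $d(H_w)=H_{w^{-1}}^{-1}$.

**3.2. Lemma.** *Let $\xi\in\mathbb Z[X^\vee]^{W_f}$ and $h=\Psi(\xi)$. Then $H_sh=hH_s=v^{-s}h$ for all $s\in S_f$, and $d(h)=h$.*

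*Proof:* By Theorem 3.1, $\Phi(\xi)$ commutes with $H_u$ for all $u\in W_f$. With (3.3) this gives the first claim.

For dominant $\lambda$, (3.4) shows $d(\Phi(e^\lambda))=H_{t_{-\lambda}}^{-1}=H_{w_0}\Phi(e^{w_0\lambda})H_{w_0}^{-1}$. The outer terms are multiplicative in $e^\lambda$, so they agree for all $\lambda\in X^\vee$. Hence $d(\Phi(\xi))=H_{w_0}\Phi(\xi)H_{w_0}^{-1}=\Phi(\xi)$.

The element $d(\theta)$ is supported on $W_f$, has coefficient $1$ at $w_0$, and again satisfies (3.3). By (3.1) it equals $\theta$. □

## 4. The spherical trace

Put $c:=\prod_{\beta>0}c_\beta$. We expand each $1/c_\beta$ as a power series in $e^{\beta^\vee}$; its constant term is $1$. Then $\xi/c$ is a well-defined formal series for every $\xi\in\mathcal L[X^\vee]$. Let $\operatorname{ct}$ denote the coefficient of $e^0$.

**4.1. Proposition.** *For all $\xi\in\mathcal L[X^\vee]$,*

$$v^{-w_0}\operatorname{tr}\Psi(\xi)=\operatorname{ct}(\xi/c).$$

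*Proof:* We show that both sides are linear forms $F$ with the following properties, and that there is only one such form.

*i)* $F(e^\lambda)=\delta_{\lambda,0}$ for $\lambda\in X^\vee_+$.

*ii)* $F\big(c_\alpha(\xi-s_\alpha\xi)\big)=0$ for $\alpha\in\Sigma_f$ and $\xi\in\mathcal L[X^\vee]$.

*The left side.* For dominant $\lambda$, (3.2) gives $\operatorname{tr}(H_{t_\lambda}\theta)=[\theta]_{t_{-\lambda}}=v^{w_0}\delta_{\lambda,0}$. For *ii)*, multiply (3.6) by $\theta$ and take the trace. The result is zero, because $1-v^sH_s$ kills $\theta$ from either side.

*The right side.* Every nonconstant monomial $e^\gamma$ of $1/c$ has $\rho(\gamma)>0$, while $\rho(\lambda)\ge0$ for dominant $\lambda$. This gives *i)*. The reflection $s_\alpha$ permutes the positive roots other than $\alpha$. So the series $c_\alpha/c$ is $s_\alpha$-invariant, and its products with $\xi$ and $s_\alpha\xi$ have the same constant term. This gives *ii)*.

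*Uniqueness.* Fix a ball about $0$ for a $W_f$-invariant Euclidean norm. It contains finitely many $\tau\in X^\vee$, and we determine $F(e^\tau)$ for these by descending induction on $\rho(\tau)$. If $\tau$ is dominant, use *i)*. Otherwise choose $\alpha\in\Sigma_f$ with $N:=-\alpha(\tau)>0$. Since $N$ is even when $\alpha$ is special, (3.5) gives

$$c_\alpha(e^\tau-e^{s_\alpha\tau})=e^\tau\,b_\alpha\,\frac{1-e^{N\alpha^\vee}}{1-e^{\tilde\alpha^\vee}}\ \in\ e^\tau+\sum_{k=1}^N\mathcal L\,e^{\tau+k\alpha^\vee}.$$

The points $\tau+k\alpha^\vee$ lie on the segment from $\tau$ to $s_\alpha\tau$, hence in the ball, and $\rho$ is larger at each of them than at $\tau$. So *ii)* determines $F(e^\tau)$. □

## 5. The Kazhdan–Lusztig basis

Halving the roots conjugate to special ones, and doubling their coroots, produces a root datum with coroots $\tilde\beta^\vee$. It has the same lattices, Weyl group and dominant cone as before. Let $\tilde G^\vee$ be its dual group. Put $\tilde\rho^\vee:=\frac12\sum_{\beta>0}\tilde\beta^\vee$ and $u\cdot\lambda:=u(\lambda+\tilde\rho^\vee)-\tilde\rho^\vee$. For $\lambda\in X^\vee_+$, the Weyl character $s_\lambda\in\mathbb Z[X^\vee]^{W_f}$ of $\tilde G^\vee$ is defined by

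$$s_\lambda\prod_{\beta>0}(1-e^{-\tilde\beta^\vee})=\sum_{u\in W_f}(-1)^{\ell(u)}e^{u\cdot\lambda}.\tag{5.1}$$

Define a partition function $\mathcal P:X^\vee\to\mathcal L$ by the power series expansion

$$\prod_{\beta>0}b_\beta^{-1}=\sum_\gamma\mathcal P(\gamma)e^\gamma.\tag{5.2}$$

We have $\mathcal P(\gamma^*)=\mathcal P(\gamma)$, since $-w_0$ permutes the positive roots within each $W_f$-orbit.

**5.1. Proposition.** *For $\lambda,\mu\in X^\vee_+$,*

$$[\Psi(s_\lambda)]_{n_\mu}=\sum_{u\in W_f}(-1)^{\ell(u)}\,\mathcal P(u\cdot\lambda-\mu).$$

*Proof:* By (3.2), (3.4), (3.3) and Proposition 4.1,

$$[\Psi(s_\lambda)]_{n_\mu}=\operatorname{tr}\big(H_{w_0}\Phi(e^{\mu^*}s_\lambda)\theta\big)=v^{-w_0}\operatorname{tr}\Psi(e^{\mu^*}s_\lambda)=\operatorname{ct}(e^{\mu^*}s_\lambda/c).$$

Applying $w_0$ to (5.1) gives

$$s_\lambda/c=\sum_{u\in W_f}(-1)^{\ell(u)}e^{-(u\cdot\lambda)^*}\prod_{\beta>0}b_\beta^{-1}.$$

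So the constant term is $\sum_u(-1)^{\ell(u)}\mathcal P\big((u\cdot\lambda-\mu)^*\big)$, and the star may be dropped. □

**Definition:** Given an additive subgroup $\mathcal L_{++}\subseteq\mathcal L$, we call $h\in\mathcal H$ a *KL-element* for $w\in W$ if $d(h)=h$ and $h\in H_w+\sum_{x\in W}\mathcal L_{++}H_x$.

We can now prove the theorem of Lusztig and Knop.

**5.2. Theorem.** *Suppose that $\mathcal L_{++}$ is a non-unital subring of $\mathcal L$ containing $v^s$ for every $s=s_\alpha\in S_f$, and also $v^sv_0^{\pm s}$ whenever $\alpha$ is special. Then for every $\lambda\in X^\vee_+$, the element $\Psi(s_\lambda)$ is a KL-element for $n_\lambda$.*

*Proof:* The element $h=\Psi(s_\lambda)$ is self-dual by Lemma 3.2. We prove $[h]_w\in\delta_{w,n_\lambda}+\mathcal L_{++}$ by descending induction on $\ell(w)$ within each of the finite double cosets $W_fwW_f$.

Suppose $w=n_\mu$. By (3.5) and (5.2), $\mathcal P(0)=1$ and $\mathcal P(\gamma)\in\mathcal L_{++}$ for $\gamma\neq0$. Since $\lambda+\tilde\rho^\vee$ and $\mu+\tilde\rho^\vee$ are strictly dominant, $u\cdot\lambda=\mu$ holds exactly when $u=1$ and $\lambda=\mu$. So the claim follows from Proposition 5.1.

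For any other $w$, Lemma 2.1 provides $s\in S_f$ and a longer element $w'\in\{sw,ws\}$. By Lemma 3.2, (3.1) and induction,

$$[h]_w=v^s[h]_{w'}\in v^s(\mathbb Z+\mathcal L_{++})\subseteq\mathcal L_{++}.\qquad\square$$

**Remarks:** 1. In [Kn], $s_\lambda$ is introduced as the $W_f$-invariant element $\Delta_{w_0}(e^\lambda)$. Here $\Delta_{w_0}$ is the product, along a reduced expression of $w_0$, of the Demazure operators $\Delta_s\xi=\xi+(\xi-s\xi)/(e^{\tilde\alpha^\vee}-1)$. It is classical that this agrees with (5.1), and the check is short. The element $e^{\tilde\rho^\vee}(\Delta_s\xi-\xi)$ is $s$-invariant, so $J(\xi):=\sum_u(-1)^{\ell(u)}u(e^{\tilde\rho^\vee}\xi)$ satisfies $J\Delta_s=J$. Hence $\Delta_{w_0}(e^\lambda)J(1)=J(e^\lambda)$, which is (5.1) by Weyl's denominator identity.

2. For equal parameters, Proposition 5.1 and Theorem 5.2 together give the Kato–Lusztig formula [Lu1], [Ka]. For the parameters of unramified $p$-adic groups, the corresponding formula for the inverse Satake transform is in [CCH]. If all parameters are specialized to $1$, then $\mathcal P$ becomes Kostant's partition function for $\tilde G^\vee$, so $[\Psi(s_\lambda)]_{n_\mu}$ becomes the multiplicity of the weight $\mu$ in $s_\lambda$.
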